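\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hq}{/\!\!/}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hAut}{\mathrm{hAut}}
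\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Double points and diffeomorphisms of solid tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bustamante and Randal-Williams which locates the first infinitely generated $p$-torsion in the homotopy groups of $B\Diff_\partial(S^1\times D^{2n-1})$, for every prime and in their whole range of degrees $*<n-2$. Their surgery-theoretic and unstable homotopy calculations are replaced by one formula for the double points of a family of self-immersions. The rational vanishing of these groups then follows by a covering trick.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

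\section{Introduction and statement of results}

When a high-dimensional manifold has infinite fundamental group, the homotopy groups of its diffeomorphism group need not be finitely generated. The solid torus is the basic example. Hatcher--Wagoner \cite{HW} and Hsiang--Sharpe \cite{HsS} found an infinite sum of copies of $\Z/2$ in its mapping class group. Calculations in the algebraic $K$-theory of the circle \cite{GKM,Hes} give similar odd torsion in higher degrees, inside the pseudoisotopy stable range, which is known to reach about a third of the dimension. Bustamante and Randal-Williams \cite{BRW} went to about half the dimension. The purpose of this paper is to give a simpler proof of their result.

\begin{mainthm}[Bustamante--Randal-Williams]\label{thm:A}
Let $n\geq 3$ and let $p$ be a prime.
\begin{enumerate}
\item If $0<k<\min(2p-3,n-2)$, then $\pi_k(B\Diff_\partial(S^1\times D^{2n-1}))_{(p)}$ is a finitely generated $\Z_{(p)}$-module.
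\item If $2p-3<n-2$, then there is a monomorphism
\[
\bigoplus_{a>0}\Z/p\{t^a-t^{-a}\}\longrightarrow \pi_{2p-3}(B\Diff_\partial(S^1\times D^{2n-1}))
\]
whose cokernel becomes finitely generated over $\Z_{(p)}$ on localising at $p$, and is itself finitely generated if $p=2$.
\end{enumerate}
\end{mainthm}

We keep the outer frame of \cite{BRW}, which goes back to Weiss \cite{Wei21} and Kupers \cite{Kup}. One compares the diffeomorphisms of $X_g=(S^1\times D^{2n-1})\#(S^n\times S^n)^{\#g}$ with its self-embeddings. The diffeomorphisms are controlled by the work of Galatius and Randal-Williams, and the isotopy classes of self-embeddings by Hermitian $K$-theory. What remains are the coinvariants of the first non-zero higher homotopy group of the space of self-embeddings.

Most of \cite{BRW} is devoted to that space, and this is the part we replace. As in the work of Kupers and Randal-Williams on discs \cite{KRWdisc}, we use framings, so that self-immersions become the same thing as self-maps. In our range a family of self-maps is a matrix $\phi$ over $\pi_*^s[t^{\pm1}]$. The obstruction to deforming it to a family of embeddings is its manifold of double points, in the sense of Dax \cite{Dax} and Hatcher--Quinn \cite{HQ}, and this is
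\[
\phi+\phi^\dagger .
\]
So the framed self-embeddings are essentially the skew-adjoint matrices, and $t^a-t^{-a}$ arises as the trace of such a matrix. (Waldhausen \cite{Wald} uses the trace in the same way to compare $A$-theory with the $K$-theory of the group ring.) The errors in this description are finite $2$-groups, together with a cubic term in the top degree which has no coinvariants. We work with one large $g$ throughout, so the finite errors never have to be computed.

\begin{rem}
The following ingredients of \cite{BRW} are not needed: block embeddings, the surgery fibration and Wall realisation; the homotopy automorphisms of $X_g$ relative to its whole boundary, with the attendant EHP and normal invariant calculations; the structure of the mapping class groups and framings of $\#^g S^n\times S^n$; the separate treatment of $n=6$ and $n=7$; plus-constructions of fibrations; and the cyclotomic structure. In exchange we quote one general theorem that is not used there, the Goodwillie--Klein--Weiss theorem on embedding calculus. No result of \cite{BRW} is assumed, though Lemmas \ref{lem:real}, \ref{lem:K} and \ref{lem:GRW} follow arguments given there. We do not recover their finer $2$-primary information about self-embeddings.
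\end{rem}

\begin{rem}
For odd $p$ the map in Theorem \ref{thm:A} (2) is explicit: $t^a-t^{-a}$ goes to the bundle of complements of a family of framed self-embeddings with that trace (Remark \ref{rem:explicit}). For $p=2$ our construction involves a choice of basis.
\end{rem}

The second theorem of \cite{BRW} follows from the first and from the known case of discs, by a geometric version of Farrell's argument that Nil groups are either zero or infinitely generated \cite{Far,GKM}.

\begin{mainthm}[Bustamante--Randal-Williams]\label{thm:B}
The group $\pi_k(B\Diff_\partial(S^1\times D^{2n-1}))$ is torsion whenever $n\geq3$ and $0<k<n-2$.
\end{mainthm}

\begin{rem}
Lobo Fernandes and Mu\~noz-Ech\'aniz \cite{LM} have recently doubled the range in Theorem \ref{thm:B}. They build on the calculations of \cite{BRW} and use trace methods in place of embedding calculus. Their results are rational, so do not concern the torsion in Theorem \ref{thm:A}.
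\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:mflds} sets up the manifolds and their unitary groups. Section \ref{sec:weiss} obtains the Weiss fibre sequence from an extension of groups. Section \ref{sec:emb} contains the double point calculation, and Section \ref{sec:proofs} deduces the theorems. An elementary lemma on coinvariants is proved in Appendix \ref{sec:coinv}.

Both theorems are vacuous for $n=3$, so \emph{we assume $n\geq4$, and fix $g$ sufficiently large in terms of $n$}.

\section{Manifolds and quadratic modules}\label{sec:mflds}

\subsection{Manifolds}
Let $N=S^1\times D^{2n-2}$. Smoothing corners as necessary, put
\[
X_g=(N\times[0,1])\#(S^n\times S^n)^{\#g},\qquad M=X_g\cup(N\times[1,\infty)).
\]
Thus $X_0$ is the solid torus and $\partial M\cong S^1\times\R^{2n-2}$. Up to isotopy equivalence, $M$ is a collar of $\partial M$ with $2g$ trivially attached $n$-handles. Let $D_1,\dots,D_{2g}$ be their cores, extended through the collar to disjoint discs with boundary in $\partial M$. Capping these off in the collar gives the standard spheres of the summands $S^n\times S^n$.

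Let $R=\Z[\pi_1M]=\Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. Choose lifts of the $g$ summands, and hence of the $D_i$, to the universal cover. The standard spheres then give an $R$-basis $x_1,\dots,x_{2g}$ of $P=\pi_n(M)$. The equivariant intersection form $\lambda\colon P\times P\to R$ is $(-1)^n$-hermitian, and is hyperbolic in this basis. We write $\phi^\dagger$ for the adjoint of $\phi\in\End_R(P)$. Note that $\tr(\phi^\dagger)=\overline{\tr(\phi)}$.

\subsection{Quadratic modules}
Immerse $M$ in $\R^{2n}$ so that a neighbourhood $S^n\times D^n$ of each standard sphere is embedded in the standard way, and let $\ell$ be the induced framing of $M$. By Smale--Hirsch theory, each $x\in P$ is represented by a unique regular homotopy class of immersions $S^n\times D^n\to M$ which pull $\ell$ back, up to homotopy, to the framing of the standard $S^n\times D^n\subset\R^{2n}$. The self-intersections of the core define a quadratic refinement
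\[
q\colon P\to R/\{r-(-1)^n\bar r\}
\]
of $\lambda$ \cite[Theorem 5.2]{Wall}, with $q(x_i)=0$. Let $U_g$ be the automorphism group of the hyperbolic quadratic module $(P,\lambda,q)$.

All self-maps of $M$ will be the identity near $\partial M$. We write $\Emb$, $\Imm$ and $\hAut$ for the spaces of such self-embeddings, self-immersions and homotopy automorphisms, and $\Fr$ for the space of framings which equal $\ell$ near $\partial M$. No condition is imposed at infinity.

\begin{lem}\label{lem:real}
An automorphism of $P$ lies in $U_g$ if and only if it is induced by some $e\in\Emb$ for which $e^*\ell$ lies in the path component of $\ell$ in $\Fr$.
\end{lem}
\begin{proof}
Such an $e$ preserves $\lambda$ and $q$ by their definitions. Conversely, given $\phi\in U_g$, represent the $\phi(x_i)$ by immersions of $S^n\times D^n$ as above. They have the same intersection and self-intersection numbers as the standard spheres, so the Whitney trick moves them by regular homotopies to $g$ disjoint plumbed pairs of embeddings. Joining these to a collar of $\partial M$ along thickened base paths gives an $e\in\Emb$ inducing $\phi$. The difference between $e^*\ell$ and $\ell$ lies in $\pi_n(\mathrm{SO}(2n))^{2g}$. It is detected on the standard spheres, where it vanishes by construction.
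\end{proof}

\subsection{Hermitian $K$-theory}

\begin{lem}\label{lem:K}
Let $[U_g,U_g]\leq\Omega\leq U_g$. Then the groups $\Omega$ and $H_2(\Omega;\Z)$ are finitely generated, and $H_i(\Omega;\Z[\frac12])$ is finitely generated over $\Z[\frac12]$ for $i\leq n$. The group $H_3(\mathrm{GL}_{2g}(R);\Z)$ is also finitely generated.
\end{lem}
\begin{proof}
The groups $K_i(R)\cong K_i(\Z)\oplus K_{i-1}(\Z)$ are finitely generated by Quillen \cite{Qui}, and so are the Wall groups $L_i(R)\cong L_i(\Z)\oplus L_{i-1}(\Z)$ by Shaneson \cite{Sha}. By \cite{HeS} and \cite{CDH} (see the introduction of Part III), the groups $\pi_i(BU_\infty^+)$ with $i>0$ are the homotopy groups of the middle term of a fibre sequence
\[
\mathrm K(R)_{hC_2}\to\mathrm{GW}^{gq}(R)\to\mathrm L^{gq}(R),
\]
in which $\pi_i\mathrm L^{gq}(R)$ is Ranicki's non-periodic symmetric group $L^{i-4}(R,(-1)^n)$. This is a Wall group for $i=1$. For $i=2$ it is a Witt group of even forms, so is a quotient of a Wall group. After inverting $2$ it agrees with a Wall group for all $i$ \cite{Ran}. Hence $\pi_i(BU_\infty^+)$ is finitely generated for $i\leq2$, and for all $i$ after inverting $2$. By Serre's theorem the same is true of the homology of the universal cover of $BU_\infty^+$, which is the homology of $[U_\infty,U_\infty]$.

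The ring $R$ has finite unitary stable rank, so the groups $U_g$, $[U_g,U_g]$ and $\mathrm{GL}_{2g}(R)$ have homological stability \cite[Theorems A and B]{Fri}. Moreover $[U_g,U_g]$ is the elementary unitary group \cite[\S5.4]{RWW}, which is finitely generated \cite[9.2.9]{HO}. This proves the claims for $\Omega=[U_g,U_g]$. A general $\Omega$ contains this with quotient a subgroup of the finitely generated abelian group $H_1(U_g)$, so the Hochschild--Serre spectral sequence gives the claims for $\Omega$. The last claim follows from stability, since $B\mathrm{GL}_\infty(R)^+$ is an $H$-space with finitely generated homotopy groups.
\end{proof}

\section{The Weiss sequence}\label{sec:weiss}

We need the delooped form of the Weiss fibre sequence, which Kupers constructed for discs \cite[\S4]{Kup}. It is convenient to use the following model, for which we claim no novelty. Let $G$ be the group of diffeomorphisms of $M$ which are the identity near $\partial M$, regarded as the simplicial group of smooth families. Let $G_c$ be the normal subgroup of those with compact support, and $G_\infty$ the subgroup of those which fix $X_g$ pointwise. Then
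\[
G_c\simeq\Diff_\partial(X_g),\qquad G_c\cap G_\infty\simeq\Diff_\partial(X_0).
\]

\begin{lem}\label{lem:G}
The group $G_\infty$ is contractible, and $G\to\Emb$ is an equivalence. The subgroup $G'=G_cG_\infty$ is a union of components of $G$, and $\pi_0G'$ contains the commutator subgroup of $\pi_0G$.
\end{lem}
\begin{proof}
To contract $G_\infty$, translate diffeomorphisms of $N\times[1,\infty)$ off to infinity.

Let $\Emb(X_g,M)$ be the space of embeddings which are standard near $X_g\cap\partial M$. Restriction $\Emb\to\Emb(X_g,M)$ is an equivalence, because $N\times[1,\infty)$ is an open collar on its boundary. By isotopy extension, the restriction maps from $G$ and from $G_c$ to $\Emb(X_g,M)$ are fibrations. The first has fibre $G_\infty$, so is an equivalence onto the components which it hits, and $G'$ is the preimage of the components hit by the second.

Any $e\in\Emb(X_g,M)$ is the identity on $\pi_1$ and preserves the non-singular form $\lambda$. Its determinant on $P$ is therefore a unit, so $e$ is a homotopy equivalence. For large $c$, van Kampen's theorem and excision in the universal cover show that the region between $e(N\times1)$ and $N\times c$ is an $h$-cobordism. It is trivial, since $\mathrm{Wh}(\Z)=0$. So $e$ extends to an element of $G$ which has the form $\varphi\times\id$ on $N\times[c,\infty)$, with $\varphi\in\Diff_\partial(N)$. This shows that $G\simeq\Emb$, and that every class in $\pi_0G$ has a representative of this form. Finally $\pi_0\Diff_\partial(N)$ is abelian, because $N$ has a disc factor. The commutator of two such representatives is therefore isotopic to an element of $G_c$.
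\end{proof}

It follows that the simplicial group
\[
Q=G'/G_c=G_\infty/(G_c\cap G_\infty)
\]
is a model for $B\Diff_\partial(X_0)$. Let $\cM\subset\Fr\hq G_c$ and $\cE\subset\Fr\hq G'$ be the components of $\ell$ in the homotopy orbit spaces. As $BQ$ is simply connected, we obtain a fibration sequence
\begin{equation}\label{eq:weiss}
\cM\to\cE\to BQ,\qquad\text{with}\quad \pi_{k+1}(BQ)\cong\pi_k(B\Diff_\partial(X_0)).
\end{equation}

Put $\Gamma=\pi_1(\cE)$. By Lemma \ref{lem:G}, $\cE$ is a covering space of a component of $\Fr\hq G$, and $\Gamma$ contains the commutator subgroup of the fundamental group of that component. By Lemma \ref{lem:real}, the image $\Omega$ of $\Gamma$ in $\mathrm{GL}(P)$ therefore satisfies
\begin{equation}\label{eq:Omega}
[U_g,U_g]\leq\Omega\leq U_g.
\end{equation}

\section{Framed self-embeddings}\label{sec:emb}

Call a homomorphism of abelian groups a \emph{near-isomorphism} if its kernel and cokernel are finite $2$-groups. Call an involution $\tau$ of an abelian group \emph{almost free} if the group is the sum of an induced $\Z[C_2]$-module and a finitely generated one. The Tate cohomology groups of such an involution are finite $2$-groups. In particular the two maps
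\begin{equation}\label{eq:tate}
1\pm\tau\colon\coker(1\mp\tau)\to\ker(1\mp\tau)
\end{equation}
are near-isomorphisms. For a finitely generated abelian group $B$, conjugation on $R\otimes B$ and $\dagger$ on $\End_R(P)\otimes B$ are almost free: up to sign they permute the monomial $\Z$-bases of $R$ and $\End_R(P)$, with finitely many fixed points.

\subsection{An exact sequence}
Since $M\simeq\partial M\vee\bigvee^{2g}S^n$ relative to $\partial M$, we have $\pi_0(\hAut)=\mathrm{GL}(P)$. For $1\leq j\leq n-2$, Freudenthal's theorem gives
\[
A_j:=\pi_j(\hAut)=\Hom_R(P,\pi_{n+j}M)=\End_R(P)\otimes\pi_j^s,
\]
on which $\mathrm{GL}(P)$ acts by conjugation.

Let $\Bun$ be the monoid of bundle maps $TM\to TM$ which are the identity near $\partial M$ and cover homotopy equivalences. By Smale--Hirsch theory it is equivalent to a union of components of $\Imm$. It acts on $\Fr$, and the orbit map of $\ell$ is the projection $\Bun\cong\hAut\times\Fr\to\Fr$. Hence $\Fr\hq\Bun\simeq B\hAut$, and there is a homotopy cartesian square
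\[
\begin{CD}
\Fr\hq G @>>> B\hAut\\
@VVV @VVV\\
BG @>>> B\Bun.
\end{CD}
\]
The horizontal fibres have homotopy groups $I_j:=\pi_j(\Imm,\Emb)$. We obtain a $\Gamma$-equivariant exact sequence
\begin{equation}\label{eq:les}
\cdots\to A_{k+1}\xrightarrow{\partial}I_{k+1}\to\pi_{k+1}(\cE)\to A_k\xrightarrow{\partial}I_k\to\cdots\to A_1\xrightarrow{\partial}I_1,
\end{equation}
and $\ker(\Gamma\to\Omega)$ is a subgroup of $I_1/\partial A_1$. Here $\partial$ deforms a family of maps to a family of immersions compatible with $\ell$, the group law on $I_1$ is composition, and $\Gamma$ acts on $I_j$ through conjugation by $G$.

\subsection{Double points}
Let $\Delta\subset M^2$ be the diagonal. Projecting to one factor identifies the homotopy groups of $(M^2,M^2\setminus\Delta)$ with those of $(M,M\setminus\mathrm{pt})$. In the universal cover this pair is $(2n-1)$-connected, its subspace is $(n-1)$-connected, and its cofibre is $\bigvee_\Z S^{2n}$. So homotopy excision gives
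\begin{equation}\label{eq:excision}
\pi_{2n+j}(M^2,M^2\setminus\Delta)\cong R\otimes\pi_j^s\qquad\text{for } j\leq n-2 .
\end{equation}
All of these classes come from a collar of $\partial M$, so $\Emb$ acts trivially on them.

Let $D_l'$ be a parallel copy of $D_l$, disjoint from all the $D_i$. Consider families of maps $u_s\colon D_i\to M$ and $v_s\colon D_l'\to M$, for $s\in D^j$, which are standard near the boundaries of the discs and preserve interiors. Suppose that they have disjoint images for $s\in\partial D^j$, and are the inclusions at the base point. Then $(s,x,y)\mapsto(u_s(x),v_s(y))$ defines an element $\langle u,v\rangle$ of \eqref{eq:excision}. By the Pontrjagin--Thom construction, its coefficient of $t^a$ is the framed bordism class of the generic intersection
\[
\{(s,x,y)\mid\tilde u_s(x)=t^a\tilde v_s(y)\}
\]
of the lifts to the universal cover. For $1\leq j\leq n-2$, define the \emph{double point invariant} $\mu\colon I_j\to A_j$ by
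\[
\lambda(\mu(f)x_i,x_l)=\langle f|_{D_i},f|_{D_l'}\rangle .
\]

\begin{lem}\label{lem:mu}
The map $\mu$ is a homomorphism, its values are self-adjoint, and
\[
\mu(\partial\phi)=\phi+\phi^\dagger .
\]
\end{lem}
\begin{proof}
The invariant is additive under concatenation of families, which proves the first claim for $j\geq2$. For $j=1$, the product of regular homotopies $f$ and $h$ is $f_s$ followed by $f_1\circ h_s$, and the embedding $f_1$ acts trivially on \eqref{eq:excision}.

Exchanging the two discs inverts $t$. It has degree $(-1)^n$ on $D^n\times D^n$ and degree $1$ on the normal fibre $\R^{2n}$ of $\Delta$. Thus $\langle v,u\rangle=(-1)^n\overline{\langle u,v\rangle}$. As $(D_l',D_i)$ is isotopic to $(D_l,D_i')$ through disjoint pairs, $\mu(f)$ is self-adjoint.

For families indexed by a sphere, $\langle u,v\rangle$ is a homomorphism on $\pi_j$ of the product of the two mapping spaces. It is therefore the sum of two terms, in each of which one disc is held fixed. Suppose that $\phi=\psi\otimes\alpha$. Its restriction to $D_i$ is obtained from the constant family by adding the sphere
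\[
S^{n+j}\xrightarrow{\alpha}S^n\xrightarrow{\psi x_i}M ,
\]
whose intersection with the fixed disc $D_l'$ is $\lambda(\psi x_i,x_l)\otimes\alpha$. By the symmetry above, the other term is $\lambda(x_i,\psi x_l)\otimes\alpha=\lambda(\psi^\dagger x_i,x_l)\otimes\alpha$.
\end{proof}

\subsection{Disjunction}
To bound the kernel of $\mu$ we quote the main theorem of embedding calculus, for a $2n$-manifold with handles of index $n$ relative to its boundary. Let $\nabla_r\subset M^r$ consist of the tuples in which two entries coincide or some entry lies in $\partial M$.

\begin{thm}[Goodwillie, Klein, Weiss]\label{thm:GKW}
There is a tower $\Emb\to\cdots\to T_3\to T_2\to T_1\simeq\Imm$, natural under conjugation by $G$, with the following properties.
\begin{enumerate}
\item The map $\Emb\to T_r$ is $(r(n-2)+1-n)$-connected.
\item The homotopy fibre $L_r$ of $T_r\to T_{r-1}$ over the identity is the space of $\Sigma_r$-equivariant sections, trivial near $\nabla_r$, of a fibration over the space of ordered configurations of $r$ points in $M$. Its fibre $Z_r$ is the total homotopy fibre of the cube $S\mapsto\Emb(S,M)$, for $S\subset\{1,\dots,r\}$, based at the given configuration.
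\item In particular $Z_2$ is the homotopy fibre of $M^2\setminus\Delta\to M^2$. The point of $L_2$ determined by a regular homotopy $f_s$ from the identity to an embedding is the section sending $(x,y)$ to the path $(f_s(x),f_s(y))$. (Near $\nabla_2$ this path avoids $\Delta$, so is canonically trivial.)
\end{enumerate}
\end{thm}

For (1) see \cite[Corollary 2.5, \S5]{GW} and \cite{GK}. For (2) and (3) see \cite[\S\S9--10]{Wei99} and \cite{GKW}. An account with the present boundary condition, including naturality, is in \cite[\S3]{KRWalg}.

\begin{prop}\label{prop:kernel}
For $1\leq j\leq n-2$, the kernel of $\mu\colon I_j\to A_j$ contains a $\Gamma$-invariant subgroup $J_j$ whose index is finite and a power of $2$, such that $J_j=0$ for $j<n-2$ and $(J_{n-2})_\Gamma=0$.
\end{prop}
\begin{proof}
Put $k=j-1$ and $J_j=\ker(I_j\to\pi_kL_2)$. By Theorem \ref{thm:GKW} (1) with $r=2$, the map $I_j\to\pi_kL_2$ is onto, and it is bijective if $j<n-2$. (This includes $j=1$, as $n\geq4$.) By the case $r=3$, the group $J_{n-2}$ is a quotient of $\pi_{n-3}L_3$.

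Configuration spaces of $M$ have the same fundamental groups as the powers $M^r$, so local systems extend uniquely from the former to the latter. Obstruction theory for sections thus gives a spectral sequence
\[
H^i_{\Sigma_r}(M^r,\nabla_r;\pi_{i+k}Z_r)\Longrightarrow\pi_kL_r .
\]
Retracting $M$ onto $\partial M\cup\bigcup D_i$ shows that $(M^r,\nabla_r)$ is equivalent to a pair built from free $\Sigma_r$-cells of dimension at most $rn$. So only $i\leq rn$ contributes.

\emph{The second layer.} The space $Z_2$ is $(2n-2)$-connected, so only $n+2\leq i\leq2n$ contributes to $\pi_kL_2$. We are in the stable range, so $\pi_kL_2$ is an abelian group even for $k=0$. By \eqref{eq:excision}, the coefficients which occur have the form $\cL=R\otimes B$ with $B$ finitely generated.

The cohomology of $(M^2,\partial(M^2))$ is concentrated in degree $2n$, where it is detected by restriction to the cells $D_i\times D_l'$. The cohomology of $(\nabla_2,\partial(M^2))$ is that of $(M,\partial M)$, so is concentrated in degree $n$. Hence $H^*(M^2,\nabla_2;\cL)$ lives in degrees $n+1$ and $2n$. In degree $2n$ it is again detected on those cells. In degree $n+1$ it is $(R\otimes B)^{2g}$, on which $\Sigma_2$ acts, up to sign, by conjugation. This action is almost free, so its cohomology groups in positive degrees are finite $2$-groups. The Cartan--Leray spectral sequence now shows that
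\[
H^i_{\Sigma_2}(M^2,\nabla_2;\cL)\ \text{ for } n+2\leq i<2n,\qquad
\ker\big(H^{2n}_{\Sigma_2}(M^2,\nabla_2;\cL)\to H^{2n}(M^2,\nabla_2;\cL)\big)
\]
are finite $2$-groups. Thus restricting sections to the cells $D_i\times D_l'$ gives a homomorphism $\pi_kL_2\to A_j$ whose kernel is a finite $2$-group. Its composite with $I_j\to\pi_kL_2$ is $\mu$, by Theorem \ref{thm:GKW} (3). This proves the claim about the index.

\emph{The third layer.} Taking fibres in the direction of the third point identifies $Z_3$ with the total fibre of the square obtained from $M\vee S^{2n-1}\vee S^{2n-1}$ by collapsing one or both spheres. By Hilton's theorem, applied to the universal cover, $Z_3$ is $(4n-4)$-connected and $\cL=\pi_{4n-3}Z_3$ is spanned by the Whitehead products $[t^a\iota_1,t^b\iota_2]$ of the two spheres. Placing the points near $\partial M$, we see that $G$ acts trivially on $\cL$.

It follows that $\pi_{n-3}L_3=H^{3n}_{\Sigma_3}(M^3,\nabla_3;\cL)$. Cohomology in the top degree is right exact in the coefficients, so the transfer makes this a quotient of
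\[
H^{3n}(M^3,\nabla_3;\cL)=H^{3n}(M^3,\partial(M^3);\cL)=\Hom_{R^{\otimes3}}(P^{\otimes3},\cL).
\]
Here the tensor products are over $\Z$, and the first equality holds because $(\nabla_3,\partial(M^3))$ has homotopy dimension $2n<3n-1$. The last group has no $\Gamma$-coinvariants, by \eqref{eq:Omega} and Lemma \ref{lem:coinv} (2).
\end{proof}

\subsection{Homotopy groups}
For $1\leq k\leq n-3$ put
\[
C_k=\pi_{k+1}(\cE)_\Gamma,\qquad V_k=\{r\in R\otimes\pi_k^s\mid\bar r=-r\}.
\]

\begin{cor}\label{cor:E}\mbox{}
\begin{enumerate}
\item The kernel of $\Gamma\to\Omega$ is a finite $2$-group.
\item If $p$ is odd and $1\leq k<\min(2p-3,n-3)$, then $\pi_{k+1}(\cE)_{(p)}=0$.
\item For $1\leq k\leq n-3$, the composite $\pi_{k+1}(\cE)\to A_k\xrightarrow{\tr}R\otimes\pi_k^s$ induces a near-isomorphism $C_k\to V_k$.
\end{enumerate}
\end{cor}
\begin{proof}
For $1\leq j\leq n-2$, Lemma \ref{lem:mu} gives an exact sequence
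\[
\ker(\mu)/J_j\to I_j/(J_j+\partial A_j)\xrightarrow{\mu}\ker(1-\dagger)/\im(1+\dagger).
\]
The outer terms are finite $2$-groups, by Proposition \ref{prop:kernel} and \eqref{eq:tate}, so the middle term is too. The case $j=1$ proves (1).

Let $A_k^-=\ker(1+\dagger)\subset A_k$. By Lemma \ref{lem:mu}, the kernel of $\partial\colon A_k\to I_k$ is the kernel of its restriction $A_k^-\to\ker(\mu)$, and $\ker(\mu)$ is a finite $2$-group as $k<n-2$. So \eqref{eq:les} gives a near-isomorphism
\begin{equation}\label{eq:skew}
\pi_{k+1}(\cE)/\im(J_{k+1})\to A_k^- .
\end{equation}
For $k$ as in (2) we have $J_{k+1}=0$ and $(\pi_k^s)_{(p)}=0$, which proves (2).

The group $\Gamma$ is finitely generated, by (1) and Lemma \ref{lem:K}. Its $H_0$ and $H_1$ with coefficients in a finite $2$-group are therefore finite $2$-groups, so taking coinvariants preserves near-isomorphisms. Applying this to \eqref{eq:skew} and \eqref{eq:tate}, and using $(J_{k+1})_\Gamma=0$, we obtain near-isomorphisms
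\[
C_k\to(A_k^-)_\Gamma\xleftarrow{1-\dagger}\coker(1+\dagger)_\Gamma .
\]
By Lemma \ref{lem:coinv} (1), the trace identifies $(A_k)_\Gamma$ with $R\otimes\pi_k^s$, and $\dagger$ with conjugation. The composite of the right-hand map with $\tr\colon(A_k^-)_\Gamma\to V_k$ is thus the near-isomorphism \eqref{eq:tate} for conjugation on $R\otimes\pi_k^s$. This proves (3).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The diffeomorphism group of $X_g$}

\begin{lem}\label{lem:GRW}
The groups $H_i(\cM;\Z)$ are finitely generated for $i\leq n$.
\end{lem}
\begin{proof}
Let $\cM_0$ be the component of $\ell$ in the moduli space of framed manifolds diffeomorphic to $X_g$, with the framing fixed on the whole boundary. The space of extensions of $\partial X_g\to S^1$ over $X_g$ is contractible. So $\cM_0$ is also a moduli space of $\theta$-manifolds for $\theta\colon S^1\times E\mathrm O(2n)\to B\mathrm O(2n)$, and the structure map $X_g\to S^1$ is $n$-connected. By Galatius--Randal-Williams \cite[Theorem 1.5]{GRW}, its homology in the limit $g\to\infty$ is that of
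\[
\Omega^\infty_0\mathrm{MT}\theta=\Omega_0^\infty\Sigma^{\infty-2n}S^1_+ ,
\]
which is finitely generated in each degree. By Friedrich's stability theorem with tangential structures \cite[\S4]{Fri}, the limit is attained in degrees $\leq n$ when $g$ is large.

The space $\cM$ is equivalent to the analogous moduli space in which the framing may vary over $N\times1$. Restriction to $N\times1$ maps it to a component of $\Map_\partial(N,\mathrm{SO}(2n))$. Lift this map to the covering space $Y$ for which it is onto on $\pi_1$. This gives a fibration sequence $\cM_0\to\cM\to Y$. As $Y$ is a connected $H$-space with finitely generated homotopy groups, it is equivalent to a complex with finite skeleta. Now apply the Serre spectral sequence.
\end{proof}

\subsection{$p$-local homology: Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\Bbbk=\Z_{(p)}$ if $p$ is odd, and $\Bbbk=\Z$ if $p=2$. Let $\cC$ be the Serre class of abelian groups $B$ such that $B\otimes\Bbbk$ is finitely generated over $\Bbbk$. All homology has coefficients in $\Bbbk$. Put $m=\min(2p-3,n-3)$, so that $m=1$ if $p=2$.

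By Corollary \ref{cor:E} (2), the universal cover of $\cE$ is $\Bbbk$-locally $m$-connected. Hence $H_i(\cE)\cong H_i(\Gamma)$ for $i\leq m$, and there is Hopf's exact sequence
\[
H_{m+2}(\Gamma)\xrightarrow{d}C_m\otimes\Bbbk\to H_{m+1}(\cE)\to H_{m+1}(\Gamma).
\]
We claim that $\im(d)$, and $H_i(\Gamma)$ for $i\leq m+1$, lie in $\cC$. If $p$ is odd then $H_*(\Gamma)=H_*(\Omega)$ by Corollary \ref{cor:E} (1), so this follows from Lemma \ref{lem:K}. Suppose that $p=2$. The group $\Gamma$ maps onto $\Omega$ with finite kernel, and $\Omega$ and $H_2(\Omega)$ are finitely generated. So $H_1(\Gamma)$ and $H_2(\Gamma)$ are finitely generated by the Hochschild--Serre spectral sequence. By naturality of Hopf's sequence for the map $\cE\to B\hAut$, the composite $\tr\circ\, d$ factors through the finitely generated group $H_3(\mathrm{GL}_{2g}(R))$. As the trace has finite kernel on $C_1$, the image of $d$ is finitely generated. This proves the claim.

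Thus $H_i(\cE)\in\cC$ for $i\leq m$, and the Hurewicz map $C_m\to H_{m+1}(\cE)$ is a $\cC$-isomorphism.

Now consider the Serre spectral sequence of \eqref{eq:weiss}. The base is simply connected, and the fibre has finitely generated homology in degrees $\leq n$ by Lemma \ref{lem:GRW}. So if $i\leq n$ and the homology of $BQ$ lies in $\cC$ below degree $i$, then $H_i(\cE)\to H_i(BQ)$ is a $\cC$-isomorphism. By induction $H_i(BQ)\in\cC$ for $i\leq m$, and $C_m\to H_{m+1}(BQ)$ is a $\cC$-isomorphism. The Hurewicz theorem modulo $\cC$ then shows that $\pi_k(B\Diff_\partial(X_0))\in\cC$ for $0<k<m$, and that the map
\[
\beta\colon C_m\to\pi_{m+1}(BQ)=\pi_m(B\Diff_\partial(X_0))
\]
induced by $\cE\to BQ$ is a $\cC$-isomorphism.

If $m<2p-3$, then $p$ is odd and $(C_m)_{(p)}\cong(V_m)_{(p)}=0$. So in this case the group in degree $m=n-3$ also lies in $\cC$. This proves (1).

If $m=2p-3$, then $(\pi_m^s)_{(p)}=\Z/p$. The $p$-primary part of $V_m$ is therefore $\bigoplus_{a>0}\Z/p\{t^a-t^{-a}\}$, with one further summand $\Z/2\{1\}$ if $p=2$. Let $W\subset C_m$ be the subgroup annihilated by $p$. By Corollary \ref{cor:E} (3) it is a $\Z/p$-vector space of countably infinite dimension, and $C_m/W\in\cC$. The kernel of $\beta|_W$ lies in $\cC$, so is finite. Hence $\beta(W)$ is also a $\Z/p$-vector space of countably infinite dimension, and the quotient of $\pi_m(B\Diff_\partial(X_0))$ by it lies in $\cC$. A basis of $\beta(W)$ gives the monomorphism in (2).
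\end{proof}

\begin{rem}\label{rem:explicit}
For odd $p$ the trace identifies $W$ with $\bigoplus_{a>0}\Z/p\{t^a-t^{-a}\}$, and $\beta|_W$ is itself injective. To see this, choose an orientation-preserving embedding $v\colon N\to\mathrm{int}(N)$ of degree $2$ on $\pi_1$. It gives a proper embedding of $M$ into its own interior, which preserves the summands $S^n\times S^n$ and is $v\times\id$ on $N\times[1,\infty)$. After twisting $v$ by a loop in $\mathrm{SO}(2n-2)$ if necessary, this embedding preserves $\ell$ up to homotopy. Extending diffeomorphisms by the identity, and framings by a fixed framing, gives a self-map of \eqref{eq:weiss}. Its effect on matrices in $A_m$ is $t\mapsto t^2$. So $\ker(\beta|_W)$ is a finite subgroup closed under $t\mapsto t^2$, and must be zero.
\end{rem}

\subsection{Rational homotopy: Theorem \ref{thm:B}}
Let $\Top_\partial(X_0)$ be the group of homeomorphisms of $X_0=S^1\times D^{2n-1}$ which fix the boundary pointwise. Its group of components is abelian, because of the disc factor.

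\begin{lem}\label{lem:farrell}
If $\pi_k(\Top_\partial(X_0))\otimes\Q$ is finite-dimensional, then it is zero.
\end{lem}
\begin{proof}
For $d\geq1$ define two endomorphisms of $\Top_\partial(X_0)$. Let $F_d$ lift homeomorphisms along the covering $(z,x)\mapsto(z^d,x)$. Let $E_d$ extend them by the identity along the embedding $(z,x)\mapsto(z^d,z/2+\delta x)$, where $\delta>0$ is small and $S^1\subset\R^2\subset\R^{2n-1}$. This embedding has $d$ disjoint lifts $(z,x)\mapsto(\zeta z,z/2+\delta x)$, with $\zeta^d=1$, and each is isotopic through embeddings to the identity. Hence $F_dE_d$ is multiplication by $d$ on $\pi_k$.

On the other hand, each element of $\pi_k$ is killed by $F_d$ for all large $d$. Indeed, the lift of a compact family of homeomorphisms to $\R\times D^{2n-1}$ moves the first coordinate by at most some constant $c$. Its image under $F_d$ therefore moves the circle coordinate by at most $c/d$. Shrinking the disc factor and extending by the identity gives a homotopy to a family which also moves the disc coordinate as little as we like. For large $d$ this family is nullhomotopic, since $\Top_\partial(X_0)$ is locally contractible \cite{EK}.

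So if $\pi_k\otimes\Q$ is finite-dimensional, then some $F_d$ vanishes on it, and hence so does $d=F_dE_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By smoothing theory \cite[Essay V]{KS}, the fibre of $B\Diff_\partial(X_0)\to B\Top_\partial(X_0)$ is a union of components of
\[
\Map_\partial\big(X_0,\tfrac{\Top(2n)}{\mathrm O(2n)}\big)\simeq\Omega^{2n}\tfrac{\Top(2n)}{\mathrm O(2n)}\times\Omega^{2n-1}\tfrac{\Top(2n)}{\mathrm O(2n)} .
\]
The group $\pi_{2n+i}(\Top(2n)/\mathrm O(2n))$ is finite for $i\leq0$, and is $\pi_i(B\Diff_\partial(D^{2n}))$ for $i>0$. The latter vanishes rationally for $i<2n-1$ \cite[Theorem A]{KRWdisc}. So $B\Diff_\partial(X_0)$ and $B\Top_\partial(X_0)$ have the same rational homotopy groups in degrees $0<k<n-2$. These are finite-dimensional, by Theorem \ref{thm:A} (1) applied to a large prime, and hence vanish by Lemma \ref{lem:farrell}.
\end{proof}

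\appendix
\section{Coinvariant calculations}\label{sec:coinv}

\begin{lem}\label{lem:coinv}
Let $[U_g,U_g]\leq\Omega\leq U_g$.
\begin{enumerate}
\item The trace $(\End_R(P)\otimes B)_\Omega\to R\otimes B$ is an isomorphism for every abelian group $B$.
\item If $\cL$ is an $R^{\otimes3}$-module with trivial $\Omega$-action, then $\Hom_{R^{\otimes3}}(P^{\otimes3},\cL)_\Omega=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $H\subset P$ be the $\Z$-span of the basis $x_i$. For a basis vector $x$, write $x^*$ for the other basis vector in its hyperbolic plane. For basis vectors $x$ and $y$ in different planes, there is an elementary unitary matrix
\[
\sigma\colon\quad y\mapsto y+x,\qquad x^*\mapsto x^*\pm y^*,
\]
which fixes the remaining basis vectors. These matrices generate a subgroup $\Lambda\leq\Omega$ preserving $H$. As $H$ is self-dual, the two modules in the statement restrict to the $\Lambda$-modules $H^{\otimes2}\otimes R\otimes B$ and $H^{\otimes3}\otimes\cL$, and the trace corresponds to $\lambda$. It is therefore enough to show that $\lambda\colon(H^{\otimes2})_\Lambda\to\Z$ is an isomorphism and that $(H^{\otimes3})_\Lambda=0$.

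A monomial which has a factor $x$ but no factor $x^*$ vanishes in the coinvariants: replace that factor by a vector $y$ from an unused plane, and apply $\sigma-1$.

In $H^{\otimes2}$ this leaves the monomials $x\otimes x^*$. Applying $\sigma-1$ to $y\otimes x^*$ shows that they all agree up to sign. So the coinvariants are cyclic, with a generator on which $\lambda$ is $\pm1$.

In $H^{\otimes3}$ it leaves, up to the order of the factors, the monomials $x\otimes x\otimes x^*$. We have
\[
(\sigma-1)(y\otimes x\otimes x^*)=x\otimes x\otimes x^*\pm y\otimes x\otimes y^*\pm x\otimes x\otimes y^*,
\]
and the last two terms have already been shown to vanish.
\end{proof}

\end{document}
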